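\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{rem}[thm]{\it Remark}
\renewcommand{\proofname}{\sc Proof}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{$\mathrm{(\theenumi)}$}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
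\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Prehomogeneous vector spaces of regular parabolic type and a counterexample to the localization criterion for symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the abelian localization theorem for a quantized conical symplectic resolution can fail although no singular parameter is in the way. We construct a six-dimensional resolution with Picard group $\Z$, and a quantization for which derived localization holds at every translate by a line bundle while abelian localization fails. The example comes from a prehomogeneous vector space of parabolic type whose basic relative invariant has a fundamental weight as its character. In the commutative case the character is always twice a fundamental weight.
\end{abstract}

\section{Introduction}

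This paper concerns the obstructions to the translation principle. Kashiwara \cite{Kashiwara}, for a Borel subalgebra, and Kamita \cite{Kamita}, for a parabolic one, measured them by an ideal $\Xi_\mu$ of polynomials in the highest weight. This ideal records whether one generalized Verma module splits off from the tensor product of another with a finite dimensional module. Splittings of this kind underlie the localization theorem of Beilinson and Bernstein \cite{BB}.

When the nilradical is commutative and regular, Kamita identifies the generator of the ideal for the fundamental weight with the $b$-function of a prehomogeneous vector space. He then recovers the criterion of Suga, Gyoja and Wachi \cite{Suga,Gyoja,Wachi}: a scalar generalized Verma module is irreducible exactly when its weight, shifted integrally in one direction, never meets a finite set.

The localization problem for symplectic resolutions has been expected to have an answer of the same shape. Let $X$ be a conical symplectic resolution. For $\lambda\in H^2(X,\C)$ let $\cA_\lambda$ be the quantization with period $\lambda$, and put $A_\lambda=\Gamma(X,\cA_\lambda)$. We say that \emph{abelian localization} holds at $\lambda$ if $\Gamma$ is an equivalence from coherent $\cA_\lambda$-modules to finitely generated $A_\lambda$-modules. We say that \emph{derived localization} holds at $\lambda$ if $R\Gamma$ is an equivalence of the bounded derived categories. Otherwise $\lambda$ is called \emph{singular}. The expected criterion is the following.

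\begin{quote}
(L)\quad Abelian localization holds at $\lambda$ if and only if $\lambda+c_1(\cM)$ is not singular for any nef line bundle $\cM$.
\end{quote}

For $X=T^*(G/B)$ this is the form taken by the Beilinson--Bernstein theorem. Bezrukavnikov and Losev conjectured it for Nakajima quiver varieties \cite[\S 9]{BL}. Losev \cite{Losev21} studied the problem for general resolutions and settled it for quiver varieties of finite and affine type $A$. We shall show that (L) is false for conical symplectic resolutions in general.

Let $\g=\bigoplus_j\g_j$ be the grading of a complex simple Lie algebra defined by one simple root, with fundamental weight $\varpi$. Let $P$ be the corresponding maximal parabolic subgroup, $L$ its Levi subgroup, and $\cL$ the ample generator of $\Pic(G/P)$. Assume that the grading is of regular parabolic type (Definition \ref{def-regular}). Then the prehomogeneous vector space $(L,\g_1)$ has one basic relative invariant, and we write its character as $k\varpi$. The preimages of Slodowy slices under the moment map $T^*(G/P)\to\g$ are symplectic resolutions. On them we write $\nu$ for the period $\nu\,c_1(\cL)$.

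\begin{thm}\label{thm-regular}
We have $k=1$ or $k=2$. On each connected component of positive dimension of the preimage of a Slodowy slice, abelian localization fails whenever $2\nu/k\in\Z_{\le0}$.
\end{thm}

In the commutative case treated in \cite{Kamita} one has $k=2$. If $k=1$, the obstruction at $\nu=0$ repeats itself at $\nu=-\frac12$, which is not a translate of $0$ by a power of $\cL$. This alone does not contradict (L), since other strata may contribute a singular parameter in $\frac12+\Z$, and the slice may carry more line bundles. We find a slice on which neither happens.

\begin{thm}\label{thm-main}
Let $\g$ be of type $E_7$, let $P$ correspond to the branch node, and let $X\subset T^*(G/P)$ be the preimage of the Slodowy slice at a regular nilpotent element of the Levi subalgebra.
\begin{enumerate}
\item $X$ is a conical symplectic resolution of dimension $6$, and $\Pic X=H^2(X,\Z)=\Z\cL$. It has a Hamiltonian $\C^\times$-action with six fixed points.
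\item For every $\nu\in\frac12+\Z$, derived localization holds at $\nu$, and $A_\nu$ has finite global dimension.
\item For $\nu\in\frac12+\Z$, abelian localization holds at $\nu$ if and only if $\nu>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor-main}
The criterion {\rm (L)} fails for $X$ at $\nu=-\frac12$. It also fails if ``singular'' is taken to mean that $A_\lambda$ has infinite global dimension.
\end{cor}

The theorem leaves the conjecture for quiver varieties open. It also does not exclude a description of the bad parameters by conditions $\langle\lambda,C\rangle-a\in\Z_{\le0}$ with possibly non-primitive curve classes $C$ (cf.\ \cite{BPW}). It shows that such classes cannot be avoided.

The general tools below are due to Braden, Proudfoot and Webster \cite{BPW}, Bezrukavnikov and Losev \cite{BL}, and Losev \cite{Losev17}. The example was suggested by a singularity of type $A_2$ with nontrivial monodromy, found in the nilpotent cone of $E_7$ by Fu, Juteau, Levy and Sommers \cite{FJLS}. Their result is not used in the proof.

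\section{Quantized Symplectic Resolutions}\label{sc-quant}

This section collects the known facts that we use.

A \emph{conical symplectic resolution} is a smooth connected symplectic variety $X$ with a $\C^\times$-action, subject to three conditions. The symplectic form has positive weight. The ring $\C[X]$ is graded in non-negative degrees, with $\C[X]_0=\C$. The map $X\to Y=\mathrm{Spec}\,\C[X]$ is projective and birational.

The variety $Y$ has finitely many symplectic leaves, and $X\to Y$ is semismall \cite{Kaledin}. If $y$ lies on a leaf of codimension two, then formally near $y$ the variety $Y$ is the product of a smooth factor and a Kleinian singularity. Over this neighbourhood $X$ is the product of the smooth factor and the minimal resolution, which we denote by $X_y$. The positive roots of the Kleinian singularity are effective curve classes on $X_y$.

\begin{prop}[{\rm\cite{BK,Losev12,BPW}}]\label{prop-quant}
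\begin{enumerate}
\item The filtered quantizations $\cA_\lambda$ of $X$ are classified by their periods $\lambda\in H^2(X,\C)$, and $\cA_\lambda^{\mathrm{op}}\simeq\cA_{-\lambda}$. We have $\mathrm{gr}\,A_\lambda=\C[Y]$ and $H^i(X,\cA_\lambda)=0$ for $i>0$.
\item A line bundle $\cM$ has a unique quantization to an $\cA_{\lambda'}$-$\cA_\lambda$-bimodule $\cT_{\lambda,\cM}$, where $\lambda'=\lambda+c_1(\cM)$. This bimodule is invertible, with inverse $\cT_{\lambda',\cM^{-1}}$.
\item If $\cM$ is ample, abelian localization holds at $\lambda+m\,c_1(\cM)$ for all large integers $m$.
\end{enumerate}
\end{prop}

\begin{prop}[{\rm\cite{Boyarchenko,Losev21}}]\label{prop-klein}
On the minimal resolution of a Kleinian singularity of type $A$, abelian localization holds at $\lambda$ if and only if $\langle\lambda,\alpha\rangle\notin\Z_{\le0}$ for every positive root $\alpha$.
\end{prop}

For a two-sided ideal $I$ of $A_\lambda$, let $V(I)\subset Y$ be the zero set of $\mathrm{gr}\,I$. It is a closed Poisson subvariety. The algebra $A_\lambda/I$ is finite dimensional if $V(I)$ is finite.

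\section{Translation Bimodules}\label{sc-trans}

Put $T_{\lambda,\cM}=\Gamma(X,\cT_{\lambda,\cM})$ and $\lambda'=\lambda+c_1(\cM)$.

\begin{defn}
Let $\Xi(\lambda,\cM)\subset A_\lambda$ be the image of the multiplication map
\[
T_{\lambda',\cM^{-1}}\otimes_{A_{\lambda'}}T_{\lambda,\cM}\longrightarrow A_\lambda .
\]
\end{defn}

This two-sided ideal plays the part of Kamita's $\Xi_\mu$. It consists of the operators obtained by translating from $\lambda$ to $\lambda'$ and back. The next two lemmas are variants of standard arguments (cf.\ \cite[\S5]{BPW} and \cite{BL}).

\begin{lem}\label{lem-morita}
Suppose that abelian localization holds at $\lambda'$. Then it holds at $\lambda$ if and only if
\[
\Xi(\lambda,\cM)=A_\lambda\quad\text{and}\quad \Xi(\lambda',\cM^{-1})=A_{\lambda'}.
\]
\end{lem}

\begin{proof}
Write $\cT=\cT_{\lambda,\cM}$ and $T=\Gamma(X,\cT)$. Localization at $\lambda'$ and the invertibility of $\cT$ give
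\[
\Hom_{A_{\lambda'}}(T,T)=A_\lambda^{\mathrm{op}},\qquad
\Hom_{A_{\lambda'}}(T,A_{\lambda'})=T_{\lambda',\cM^{-1}} .
\]
For a coherent $\cA_\lambda$-module $\cF$ they also give
\begin{equation}\label{eq-gamma}
\Gamma(X,\cF)=\Hom_{A_{\lambda'}}\bigl(T,\Gamma(X,\cT\otimes\cF)\bigr).
\end{equation}
Hence abelian localization holds at $\lambda$ if and only if $T$ is a projective generator over $A_{\lambda'}$. The ideal $\Xi(\lambda',\cM^{-1})$ is the trace ideal of $T$, so it is the unit ideal exactly when $T$ is a generator. By the dual basis lemma, $\Xi(\lambda,\cM)$ is the unit ideal exactly when $T$ is projective.
\end{proof}

\begin{lem}\label{lem-derived}
Suppose that abelian localization holds at $\lambda$, and that $2\lambda=c_1(\cM)$ for a line bundle $\cM$. Then derived localization holds at $\lambda$ and at $-\lambda$, and both $A_\lambda$ and $A_{-\lambda}$ have finite global dimension.
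\end{lem}

\begin{proof}
Every coherent $\cA_\lambda$-module has a resolution by free modules of finite rank. These are acyclic, and $\Gamma$ has finite cohomological dimension. So every coherent module is acyclic, and derived localization holds at $\lambda$.

Thus the groups $\Ext^i$ over $A=A_\lambda$ agree with those over $\cA_\lambda$. The latter vanish for $i>2\dim X$, since $X$ is smooth. Hence the Noetherian algebra $A$ has finite global dimension, and so does $B=A_{-\lambda}\simeq A^{\mathrm{op}}$.

Let $\cT=\cT_{-\lambda,\cM}$, and let $T$ be the $A$-$B$-bimodule of its sections. Localization at $\lambda$ gives
\[
R\Hom_A(T,T)=R\Gamma(X,\cA_{-\lambda})^{\mathrm{op}}=B^{\mathrm{op}} .
\]
The right action makes $\cT$ a coherent left module over $\cA_{-\lambda}^{\mathrm{op}}\simeq\cA_\lambda$. So the same argument gives $R\Hom_{B^{\mathrm{op}}}(T,T)=A$.

Take a finite resolution of $T$ by finitely generated projective right $B$-modules, and apply $\Hom_{B^{\mathrm{op}}}(-,T)$. We obtain an exact sequence of $A$-modules
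\[
0\to A\to T^0\to\cdots\to T^d\to0,
\]
in which each $T^i$ is a summand of a finite sum of copies of $T$. Therefore $T$ is a tilting $A$-module, and $R\Hom_A(T,-)$ is an equivalence of bounded derived categories \cite{Rickard}. The derived form of \eqref{eq-gamma} now expresses $R\Gamma$ at $-\lambda$ as a composite of three equivalences.
\end{proof}

We shall test the ideals $\Xi$ on Kleinian slices. Let $X$ be a connected component of the preimage of a Slodowy slice in $T^*(G/P)$, so that all transversal slices in $Y$ are conical. Let $y$ lie on a leaf of codimension two.

Losev \cite[\S3]{Losev17} constructs an exact tensor functor from Harish-Chandra bimodules for $X$ to those for $X_y$. It completes at $y$ and removes a Weyl algebra factor. It carries the algebras, the translation bimodules and their products to the corresponding objects for the restricted period $\lambda_y$ and line bundle $\cM_y$. It kills exactly those bimodules whose associated variety does not contain $y$. We need only the following consequence.

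\begin{prop}[{\rm Losev}]\label{prop-restrict}
We have $y\notin V(\Xi(\lambda,\cM))$ if and only if the ideal $\Xi(\lambda_y,\cM_y)$ for $X_y$ is the unit ideal.
\end{prop}

\section{Regular Parabolic Type}\label{sc-regular}

Let $G$ be a simply connected simple group with Lie algebra $\g$ and Cartan subalgebra $\h$. Fix a simple root, with fundamental weight $\varpi$ and fundamental coweight $H$. Let $\g_j$ be the $j$-eigenspace of $\ad H$, and set
\[
\lv=\g_0,\qquad \n=\bigoplus_{j>0}\g_j,\qquad \p=\lv\oplus\n .
\]
Let $L$ and $P$ be the subgroups with Lie algebras $\lv$ and $\p$. We have the moment map $\pi:T^*(G/P)=G\times_P\n\to\g$. The line bundle $\cL=G\times_P\C_{-\varpi}$ is ample, and we use the same letter for its pull-backs.

\begin{defn}\label{def-regular}
The grading is of regular parabolic type if there is an $\mathfrak{sl}_2$-triple of the form $(e_0,2H,f_0)$.
\end{defn}

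Assume this from now on, and put $O_0=Ge_0$. By the theory of $\mathfrak{sl}_2$-triples (see \cite{CM}), the orbit $Le_0$ is open in $\g_1$ and has reductive stabilizer. Moreover
\[
Pe_0=Le_0+\bigoplus_{j\ge2}\g_j,
\]
and the centralizer of $e_0$ in $G$ lies in $P$.

Since $Le_0$ is affine, its complement in $\g_1$ is a hypersurface. The components of this hypersurface define relative invariants with independent characters \cite{SK}. The character group of $L$ is $\Z\varpi$, so there is just one component. Let $g$ be its irreducible equation and $k\varpi$ the character of $g$. Then
\begin{equation}\label{eq-degree}
\deg g=k\,\varpi(H),
\end{equation}
and $k$ is a positive integer. We regard $g$ as a relative invariant of $P$ on $\n$.

\begin{lem}\label{lem-divisor}
The divisor $E=G\times_P\{g=0\}$ is reduced, and $\mathcal O(E)\simeq\cL^{-k}$. The map $\pi$ sends the complement of $E$ isomorphically onto $O_0$, and sends $E$ into $\overline{O}_0\setminus O_0$.
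\end{lem}

\begin{proof}
The function $g$ defines a section of $G\times_P\C_{k\varpi}=\cL^{-k}$, whose zero scheme is reduced because $g$ is irreducible. The complement of $E$ is $G\times_PPe_0\simeq O_0$. The set $\pi(E)$ is $G$-stable and has dimension less than $\dim O_0$, so it does not meet $O_0$.
\end{proof}

Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple with $e\in\overline O_0\setminus O_0$. Let $S=e+\g^f$ be the Slodowy slice. The map $G\times S\to\g$ is smooth, and the symplectic leaves of $S$ are the components of its intersections with adjoint orbits. The preimage $\pi^{-1}(S)$ is smooth and symplectic, of dimension $\dim O_0-\dim Ge$. Each of its components $X$ is a conical symplectic resolution, and the map $Y\to S\cap\overline O_0$ is finite and Poisson (see \cite{Ginzburg}).

\begin{prop}\label{prop-codim2}
The variety $Y$ has a leaf of codimension two. At any point $y$ of such a leaf, one of the following holds.
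\begin{enumerate}
\item $k=2$, the singularity is of type $A_1$, and $\cL$ has degree $1$ on the positive root.
\item $k=1$, the singularity is of type $A_1$, and $\cL$ has degree $2$ on the positive root.
\item $k=1$, the singularity is of type $A_2$, and $\cL$ has degrees $1,1,2$ on the positive roots.
\end{enumerate}
In each case, abelian localization holds on $X_y$ at $\nu\,c_1(\cL)$ if and only if $2\nu/k\notin\Z_{\le0}$.
\end{prop}

\begin{proof}
The map $G\times X\to T^*(G/P)$ is smooth, so $E\cap X$ is a reduced divisor. It is non-empty, since it contains the fibre of $X$ over $e$. By Lemma \ref{lem-divisor} it is the exceptional set of $X\to Y$. By semismallness its image has codimension two. This gives the leaf.

Let $C_1,\dots,C_l$ be the exceptional curves of $X_y$, and let $v_i$ be the number of other curves which meet $C_i$. The divisor $E$ restricts to $C_1+\dots+C_l$, and $C_i^2=-2$. Hence
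\[
k\,(\cL\cdot C_i)=-E\cdot C_i=2-v_i .
\]
The left side is positive, because $\cL$ is ample relative to $Y$. So $v_i\le1$ for all $i$, and the Dynkin diagram is $A_1$ or $A_2$. In the first case $k(\cL\cdot C_1)=2$. In the second, $k(\cL\cdot C_1)=k(\cL\cdot C_2)=1$. This gives the list. The last assertion follows from Proposition \ref{prop-klein}.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm-regular}]
Proposition \ref{prop-codim2} with $e=0$ shows that $k\in\{1,2\}$.

Let $2\nu/k\in\Z_{\le0}$, and suppose that abelian localization holds on $X$ at $\nu$. Choose $y$ on a leaf of codimension two. For a large integer $m$, abelian localization holds at $\nu+m$ both on $X$ and on $X_y$. By Lemma \ref{lem-morita}, the ideals $\Xi(\nu,\cL^m)$ and $\Xi(\nu+m,\cL^{-m})$ are unit ideals. By Proposition \ref{prop-restrict}, so are the corresponding ideals for $X_y$. Lemma \ref{lem-morita} then gives abelian localization on $X_y$ at $\nu$. This contradicts Proposition \ref{prop-codim2}.
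\end{proof}

\section{A Slice of Type $E_7$}\label{sc-E7}

For the rest of the paper $\g$ is of type $E_7$. We number the simple roots as in Bourbaki: the nodes $1,3,4,5,6,7$ form a chain, and $2$ is joined to $4$. We identify $\h$ with $\h^*$ so that roots have square length $2$. Let $W$ be the Weyl group, and take $H=\varpi=\varpi_4$.

The Levi subalgebra $\lv$ is of type $A_1+A_2+A_3$. The spaces $\g_1,\dots,\g_4$ have dimensions $24,18,8,3$, and
\begin{equation}\label{eq-gram}
\bigl((\varpi,\varpi_i)\bigr)_{i=1,\dots,7}=(4,6,8,12,9,6,3).
\end{equation}
Hence the half sum of the positive roots of $\lv$ is $\rho_L=\rho-4\varpi$, and the canonical bundle of $G/P$ is $\cL^{-8}$.

The grading is of regular parabolic type. Indeed $2\varpi$ is the characteristic of the orbit $O_0$ labelled $A_4+A_2$, of dimension $106$ \cite[\S8.4]{CM}. We have $\g_1=\C^2\otimes\C^3\otimes\C^4$. The hyperdeterminant of this format is a relative invariant of degree $12$ \cite{GKZ}. By \eqref{eq-degree} and \eqref{eq-gram} it follows that
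\begin{equation}\label{eq-k1}
k=1 .
\end{equation}

Let $e$ be the sum of simple root vectors for the $\alpha_i$ with $i\ne4$. Complete it to a triple $(e,2\rho_L,f)$ in $\lv$. Put $S=e+\g^f$ and $X=\pi^{-1}(S)$. The orbit $Ge$ has the label $A_3+A_2+A_1$.

For a root $\beta=\sum b_i\alpha_i$, written $b_1b_2\cdots b_7$, we have $(\beta,\varpi)=b_4$ and $(\beta,\rho_L)=\mathrm{ht}\,\beta-4b_4$. Let $R_j$ be the set of roots with $b_4>0$ and $(\beta,\rho_L)=j$. We need $R_0$ and $R_1$:
\[
\begin{array}{c|l|l}
b_4&\quad R_0&\quad R_1\\ \hline
1&0001111,\ 0011110,\ 1011100,&0011111,\ 1011110,\ 0101111,\\
 &0101110,\ 0111100,\ 1111000&0111110,\ 1111100\\
2&0112211,\ 1112111,&0112221,\ 1112211,\\
 &1112210,\ 1122110&1122111,\ 1122210\\
3&1123221,\ 1223211&1123321,\ 1223221\\
4&1234321&2234321
\end{array}
\]
All eigenvalues of $\ad(2\rho_L)$ are even. So $\dim\g^e=7+2|R_0|=33$ and $\dim Ge=100$. Thus $X$ has pure dimension $6$ if it is non-empty.

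For $x\in W\varpi$, let $\p_x$ be the sum of the non-negative eigenspaces of $\ad x$, and let $\n_x$ be its nilradical. We view points of $T^*(G/P)$ as pairs consisting of a conjugate of $\p$ and an element of its nilradical. The one-parameter subgroup $t\mapsto t^{\varpi}$ centralizes the triple, so it acts on $X$. This action is Hamiltonian.

\begin{lem}\label{lem-fixed}
The fixed points of $t^\varpi$ on $X$ are the pairs $(\p_x,e)$, where $x$ is one of the six vectors in the following table. The last three columns will be used in Lemma \ref{lem-index}.
\[
\begin{array}{c|l|r|r|r|c}
x&\quad x-\rho_L&(x,\varpi)&n_0(x)&n_1(x)&3-n_0(x)+n_1(x)\\ \hline
x_1&\varpi_2&6&0&0&3\\
x_2&\varpi_2+\varpi_3-\varpi_4&2&1&0&2\\
x_3&\varpi_7&3&0&0&3\\
x_4&\varpi_2-\varpi_4&-6&10&9&2\\
x_5&\varpi_1+\varpi_2-\varpi_4&-2&5&3&1\\
x_6&\varpi_5-\varpi_4&-3&6&3&0
\end{array}
\]
Here $n_j(x)$ is the number of $\beta\in R_j$ with $(\beta,x-\rho_L)<0$.
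\end{lem}

\begin{proof}
Let $(\mathfrak q,v)$ be a fixed point. Then $v$ is a nilpotent element of the Kostant slice $e+\lv^f$ of $\lv$, so $v=e$. The subalgebra $\mathfrak q$ contains $\varpi$. Hence $\mathfrak q\cap\lv$ is a parabolic subalgebra of $\lv$, and its nilradical contains the regular element $e$. It must be the standard Borel subalgebra of $\lv$. Therefore $\mathfrak q=\p_x$ for some $x\in W\varpi$ with
\begin{equation}\label{eq-dominant}
(x,\alpha_i)>0\qquad(i\ne4).
\end{equation}
Conversely, every such $x$ gives a fixed point.

Write $x=x_L+\frac m{12}\varpi$, with $m=(x,\varpi)\in\Z$ and $x_L$ orthogonal to $\varpi$. Then
\[
12=|x_L|^2+\frac{m^2}{12}.
\]
By \eqref{eq-dominant}, $x_L$ is a strictly dominant integral weight of $A_1+A_2+A_3$. The smallest one is $\rho_L$, of square length $\frac{15}2$. So the excess $|x_L|^2-|\rho_L|^2$ is at most $\frac92$. On the three factors, the only nonzero excesses within this bound are as follows:
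\[
\begin{array}{ll}
A_1:&\frac32\text{ and }4,\text{ for the labels }2\text{ and }3;\\[2pt]
A_2:&\frac83,\text{ for the labels }(2,1)\text{ and }(1,2);\\[2pt]
A_3:&\frac{15}4,\text{ for the labels }(2,1,1)\text{ and }(1,1,2).
\end{array}
\]
The possible total excesses are $0,\ \frac32,\ \frac83,\ \frac{15}4,\ 4$ and $\frac32+\frac83$. They give $m^2=54,\ 36,\ 22,\ 9,\ 6$ and $4$ respectively. Hence $m=\pm6,\pm3$ or $\pm2$. By \eqref{eq-gram}, the labels $(x,\alpha_i)$ with $i\ne4$ determine $m$ modulo $12$. This leaves exactly the six vectors of the table.

These vectors do lie in $W\varpi$. Let $s_i$ be the simple reflections and put $c=s_6s_1s_5s_3s_2s_4$. Then
\[
c\,x_3=x_1,\qquad s_7c\,x_2=x_1,\qquad s_4s_5s_3s_2s_4\,c\,x_1=\varpi .
\]
Also $x_{i+3}=-w_Lx_i$ for $i=1,2,3$, where $w_L$ is the longest element for $\lv$, and $-1\in W$.

The numbers $n_j(x)$ are read off from the lists of $R_0$ and $R_1$. For example, $n_j(x_6)$ counts the roots in $R_j$ with $b_5<b_4$.
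\end{proof}

The conical action of $q\in\C^\times$ on $X$ is given by $q^{-\rho_L}$ followed by dilation of the cotangent fibres by $q$. It fixes $e$, has positive weights on $S$, and gives the symplectic form weight $1$. Let $\sigma$ be the one-parameter subgroup $(t,q)=(z,z^N)$, with $N$ a large integer.

\begin{lem}\label{lem-index}
The number of negative weights of $\sigma$ on the tangent space of $X$ at $(\p_x,e)$ is $3-n_0(x)+n_1(x)$.
\end{lem}

\begin{proof}
Write the weights of the two-dimensional torus on this tangent space as $t^jq^n$. By Lemma \ref{lem-fixed} none of them has $j=0$. The symplectic form pairs $t^jq^n$ with $t^{-j}q^{1-n}$. So there are three such pairs with $j>0$.

If $n=0$, both members of the pair are positive for $\sigma$. If $n\ne0$, exactly one is negative. It remains to count the weights with $j>0$ and $n=0$.

Since $\pi$ is transversal to $S$, the tangent space has the class
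\[
[\g/\p_x]+[\n_x]-[\g/\g^f] .
\]
A root $\beta$ has weight $t^{(\beta,\varpi)}q^{-(\beta,\rho_L)}$ in the first term, and weight $t^{(\beta,\varpi)}q^{1-(\beta,\rho_L)}$ in the other two. The eigenvalues of $\ad\rho_L$ on $\g^f$ are non-positive, so all of $R_1$ occurs in the last term. The required number is therefore
\[
\#\{\beta\in R_0:(\beta,x)<0\}-\#\{\beta\in R_1:(\beta,x)\le0\}=n_0(x)-n_1(x).\qedhere
\]
\end{proof}

\begin{prop}\label{prop-pic}
The variety $X$ is connected. Its Betti numbers in degrees $0,2,4,6$ are $1,1,2,2$, and $\Pic X=H^2(X,\Z)=\Z\cL$.
\end{prop}

\begin{proof}
The subgroup $\sigma$ contracts $S$ to $e$, and $\pi$ is proper. So every point of $X$ has a limit under $\sigma$ as $z\to0$. For large $N$ the fixed points of $\sigma$ are those of Lemma \ref{lem-fixed}. By \cite{Bialynicki}, $X$ is paved by six affine cells. By Lemma \ref{lem-index} their codimensions are $0,1,2,2,3,3$. This gives the Betti numbers, and shows that $\Pic X=H^2(X,\Z)\simeq\Z$.

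Write $\cL\simeq\cM^d$, with $\cM$ a generator. The bundle $\cM$ admits a linearization for $t^\varpi$. Two linearizations of $\cL$ differ by a character, because the invertible functions on $X$ are constant. So $d$ divides the difference between the weights of $\cL$ at any two fixed points. The weight at $(\p_x,e)$ is $-(x,\varpi)$, and the weights at $x_2$ and $x_3$ differ by $1$. Hence $d=\pm1$.
\end{proof}

\begin{lem}\label{lem-leaves}
A closed Poisson subvariety of $Y$ is either finite or contains a leaf of codimension two.
\end{lem}

\begin{proof}
An irreducible closed Poisson subvariety of $Y$ maps finitely onto the closure of a leaf of $S\cap\overline O_0$. So its dimension is $\dim O-100$ for some orbit $O\subset\overline O_0$. It is enough to show that $\dim O\ne102$. For then the dimension is $0$, $4$ or $6$, and $Y$ itself contains a leaf of codimension two by Proposition \ref{prop-codim2}.

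The nilpotent orbits of dimension $102$ are $(A_5)''$ and $D_4+A_1$ \cite[\S8.4]{CM}. Their elements $v$ satisfy $(\ad v)^{10}\ne0$, since $A_5$ and $D_4$ have Coxeter number $6$. On the other hand $\g_j=0$ for $|j|>4$, so $(\ad v)^9=0$ for all $v\in\overline O_0=G\n$.
\end{proof}

\section{Primitive Ideals}\label{sc-prim}

We now rule out finite dimensional modules at half-integral periods.

We normalize the Springer correspondence so that the zero orbit corresponds to the sign character. Write $j$ for truncated induction. For a nilpotent orbit $O$ of a semisimple Lie algebra with root system $\Delta$, the Springer representation of $O$ with the trivial local system first occurs in the symmetric algebra in degree $b=(|\Delta|-\dim O)/2$. Truncated induction is transitive and preserves $b$. We use the following known results.

\begin{prop}\label{prop-known}
\begin{enumerate}
\item {\rm(Premet \cite{Premet})} Suppose that the finite $W$-algebra of $(\g,e)$ has a finite dimensional simple module with infinitesimal character $\xi$. Then $U(\g)$ has a primitive ideal with infinitesimal character $\xi$ and associated variety $\overline{Ge}$.
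\item {\rm(Joseph \cite{Joseph}, Barbasch--Vogan \cite{BV})} Suppose that a primitive ideal with infinitesimal character $\xi$ has associated variety $\overline O$. Then the Springer representation of $O$ is $j_{W_\xi}^W\tau$, where $W_\xi$ is the integral Weyl group and $\tau$ is a special representation of $W_\xi$.
\item {\rm(\cite{LS})} The Springer representation of the Richardson orbit attached to a Levi subalgebra $\mathfrak m$ is the truncated induction of the sign character of the Weyl group of $\mathfrak m$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop-nofd}
If $\nu\in\frac12+\Z$, then $A_\nu$ has no nonzero finite dimensional module.
\end{prop}

\begin{proof}
The quantization $\cA_\nu$ is the Whittaker reduction of the sheaf of differential operators on $\cL^{\nu-4}$ (see \cite{Ginzburg,Losev12}). Hence the finite $W$-algebra of $(\g,e)$ maps to $A_\nu$, with its centre acting through the infinitesimal character
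\[
\xi=\rho+(\nu-4)\varpi .
\]
Suppose that $A_\nu$ has a nonzero finite dimensional module. By Proposition \ref{prop-known}, the Springer representation of $Ge$ is $j_{W_\xi}^W\tau$ for a special representation $\tau$ with $b=(126-100)/2=13$.

A root is integral for $\xi$ exactly when $b_4$ is even. There are $10+18+3=31$ such positive roots, and they belong to the fixed subalgebra of an involution. The three possible fixed subalgebras have root systems $A_7$, $D_6+A_1$ and $E_6$, with $28$, $31$ and $36$ positive roots. So $W_\xi$ is of type $D_6+A_1$. Consequently
\[
\tau=\tau'\boxtimes\sgn\ \text{ with }b(\tau')=12,\qquad\text{or}\qquad
\tau=\tau'\boxtimes1\ \text{ with }b(\tau')=13 .
\]
Here $\tau'$ is the Springer representation of a special orbit in $\mathfrak{so}_{12}$, of dimension $36$ or $34$ respectively.

The orbits of these dimensions have Jordan types $(5,1^7)$, $(3,2^4,1)$ and $(3^2,1^6)$. The second is not special. The first, of dimension $36$, is the Richardson orbit for the Levi subalgebra of type $D_4$. The third, of dimension $34$, is the Richardson orbit for the Levi subalgebra $\mathfrak{so}_8\oplus\mathfrak{gl}_2$. In both cases Proposition \ref{prop-known} (iii) gives
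\[
j_{W_\xi}^W\tau=j_{W(\Phi)}^W\sgn
\]
for a root subsystem $\Phi$ of type $D_4+A_1$.

The roots of $E_7$ in the span of $\Phi$ form a Levi subsystem of rank $5$ which contains $D_4$. Its type is $D_5$ or $D_4+A_1$. No root of $D_5$ is orthogonal to a subsystem $D_4$, so $\Phi$ is itself a Levi subsystem. It is therefore conjugate to the one spanned by the nodes $2,3,4,5,7$.

It follows that $Ge$ is the Richardson orbit for this Levi subalgebra. That orbit is the even orbit with characteristic $2\varpi_1+2\varpi_6$, whose label is $A_4$ \cite[\S8.4]{CM}. This is a contradiction, since $Ge$ has the label $A_3+A_2+A_1$.
\end{proof}

\section{Localization}\label{sc-local}

\begin{prop}\label{prop-positive}
Abelian localization holds on $X$ at every positive $\nu\in\frac12+\Z$.
\end{prop}

\begin{proof}
It holds for large $\nu$ by Proposition \ref{prop-quant} (iii). We proceed by descending induction. Let $\nu\ge\frac12$, and assume that it holds at $\nu+1$. Let $I$ be either of the ideals
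\[
\Xi(\nu,\cL)\subset A_\nu,\qquad \Xi(\nu+1,\cL^{-1})\subset A_{\nu+1}.
\]

Take any point $y$ on a leaf of codimension two. By Proposition \ref{prop-codim2}, abelian localization holds on $X_y$ at both $\nu$ and $\nu+1$. Lemma \ref{lem-morita} for $X_y$ and Proposition \ref{prop-restrict} show that $y\notin V(I)$.

So $V(I)$ is finite, by Lemma \ref{lem-leaves}, and the quotient by $I$ is finite dimensional. By Proposition \ref{prop-nofd} this quotient is zero. Both ideals are thus unit ideals, and Lemma \ref{lem-morita} gives abelian localization at $\nu$.
\end{proof}

\begin{proof}[\sc Proof of Theorem \ref{thm-main}]
Part (i) is contained in Lemma \ref{lem-fixed} and Proposition \ref{prop-pic}.

Let $\nu\in\frac12+\Z$ be positive. Abelian localization holds at $\nu$ by Proposition \ref{prop-positive}, and $2\nu\,c_1(\cL)$ is the class of the line bundle $\cL^{2\nu}$. Lemma \ref{lem-derived} gives derived localization and finite global dimension at both $\nu$ and $-\nu$. This proves (ii).

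If $\nu\in\frac12+\Z$ is negative, then $2\nu/k=2\nu\in\Z_{\le0}$ by \eqref{eq-k1}. So abelian localization fails at $\nu$ by Theorem \ref{thm-regular}. Together with Proposition \ref{prop-positive} this proves (iii).
\end{proof}

\begin{proof}[\sc Proof of Corollary \ref{cor-main}]
Every line bundle on $X$ is a power of $\cL$. Hence every translate of $-\frac12$ by a line bundle lies in $\frac12+\Z$. By Theorem \ref{thm-main} (ii), no such translate is singular in either sense. By (iii), abelian localization fails at $-\frac12$.
\end{proof}

\begin{rem}\rm
The failure is caused by the highest root $\theta$ of a Kleinian slice. In $H_2(X,\Z)\simeq\Z$ its class is twice a generator, because the hyperdeterminant has character $\varpi$. Translation by $\cL$ therefore moves $\langle\lambda,\theta\rangle$ from $-1$ to $1$, and passes over the singular value $0$. No line bundle on $X$ has degree $1$ on $\theta$, so no translate of $\lambda$ reaches that value.
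\end{rem}

\end{document}
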